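\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title[The column-row property beyond Pick spaces]{The column-row property beyond complete Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartz proved that a contractive column of multipliers of a complete Pick space is also a contractive row. He asked what happens for other kernels, in particular for $(1-\langle z,w\rangle)^{-a}$ on the unit ball of $\bC^d$ when $1<a<d$. We show that these spaces, and all unitarily invariant spaces with doubling coefficients, have the column-row property with a constant independent of $d$. The case $d=\infty$ is included. In general the constant cannot be $1$. We also prove that for an arbitrary kernel $K$, a contractive column for $K$ is a contractive row for $K^2$. For a power $k^a$ of a complete Pick kernel, the exponent $2a$ can be lowered to $a+\eps$ at the cost of a constant of order $\eps^{-1/2}$, and this order is sharp for every $a>1$.
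\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
Let $\cH$ be a reproducing kernel Hilbert space and let $\Phi=[\varphi_{is}]$ be an $M\times N$ matrix of multipliers of $\cH$. We compare two norms of $\Phi$. The first, $\|\Phi\|_{\Mult(\cH)}$, is the norm of multiplication by $\Phi$ from $\cH^N$ to $\cH^M$. The second is obtained by stacking all entries in one column:
\[
\|\Phi\|_{\Col(\cH)}=\sup_{\|f\|\le1}\Big(\sum_{i,s}\|\varphi_{is}f\|^2\Big)^{1/2}.
\]

\begin{defn}
The space $\cH$ has the \emph{column-matrix property with constant $C$} if $\|\Phi\|_{\Mult(\cH)}\le C\|\Phi\|_{\Col(\cH)}$ for all finite matrices $\Phi$. It has the \emph{column-row property with constant $C$} if this holds for all finite rows.
\end{defn}

Since $C$ does not depend on the size of $\Phi$, these inequalities extend to infinite matrices. When the norm of $\cH$ is an $L^2$ norm, they hold with $C=1$ by the pointwise Cauchy--Schwarz inequality. Without an $L^2$ norm they are delicate. The reverse inequality fails in the Dirichlet space \cite{Trent}, and the inequality itself fails in the full Fock space \cite{AJP}.

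Trent \cite{Trent} established the column-row property of the Dirichlet space in his work on the corona problem. It later became a tool for weak products \cite{AHMRweak,CH,JM} and interpolating sequences \cite{AHMRint}. Aleman, Hartz, M\textsuperscript{c}Carthy and Richter \cite{AHMRweak,AHMRrad} proved it for radially weighted Besov spaces on the unit ball $\bB_d$ of $\bC^d$, with a constant depending on $d$. Hartz \cite{Hartz} then proved both properties with $C=1$ for every complete Pick space. This removed the dependence on $d$ for the Drury--Arveson space. His proof combines the Schur algorithm with Leech's theorem, and so it depends on the Pick property.

In \cite[Subsection 5.3]{Hartz}, Hartz asked which other spaces have the column-row property. His test case is the space $\cH_a$ on $\bB_d$ with kernel
\[
(1-\langle z,w\rangle)^{-a},\qquad a>0 .
\]
It is a complete Pick space for $a\le1$, and it has an $L^2$ norm for $a\ge d$. In between, neither argument applies. On the unit ball $\bB_\infty$ of $\ell^2$, this gap consists of all $a>1$.

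Our main result covers the whole range. We call a positive sequence $(c_n)_{n\ge0}$ \emph{doubling with constant $A$} if
\[
A^{-1}\le c_m/c_n\le A\qquad\text{whenever } n\le m\le 2n+1 .
\]

\begin{thm}\label{thm:main}
Let $d\in\mathbb N\cup\{\infty\}$, and let $\cH$ be the space on $\bB_d$ with kernel $\sum_{n\ge0}c_n\langle z,w\rangle^n$, where $(c_n)$ is doubling with constant $A$. Then $\cH$ has the column-matrix property with a constant depending only on $A$.

In particular, for every $a>0$ the space $\cH_a$ has the column-matrix property with a constant depending only on $a$.
\end{thm}

The second assertion follows from the first because the coefficients of $\cH_a$ are comparable to $(n+1)^{a-1}$. The proof uses neither the Pick property nor an integral formula for the norm. For $a\le1$ it recovers Hartz's theorem for $\cH_a$, though not his constant $1$. In general that constant is not available, so the answer to Hartz's question with $C=1$ is negative.

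\begin{thm}\label{thm:notone}
The space $\cH_3$ on $\bB_d$ does not have the column-row property with constant $1$ if $d\ge7$. The same is true of $\cH_4$ if $d\ge11$, and of $\cH_a$ for each $a\ge5$ if $d$ is large enough.
\end{thm}

We do not determine all pairs $(a,d)$ for which the constant $1$ works. See Subsection~\ref{ss:questions}.

\subsection{Other kernels}
Write $\cH(K)$ for the space with kernel $K$, and abbreviate $\Mult(\cH(K))$ and $\Col(\cH(K))$ to $\Mult(K)$ and $\Col(K)$. One ingredient of Theorem~\ref{thm:main} needs no hypothesis on the kernel.

\begin{thm}\label{thm:square}
For every kernel $K$ and every matrix $\Phi$ of multipliers of $\cH(K)$,
\[
\|\Phi\|_{\Mult(K^2)}\le\|\Phi\|_{\Col(K)} .
\]
\end{thm}

For powers of complete Pick kernels we determine how much of this change of kernel is necessary.

\begin{thm}\label{thm:powers}
\textup{(a)} Let $k$ be a complete Pick kernel and let $0<\eps<a$. For every matrix $\Phi$ of multipliers of $\cH(k^a)$,
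\[
\|\Phi\|^2_{\Mult(k^{a+\eps})}\le\frac{\Gamma(\eps)\Gamma(2a)}{\Gamma(a)\Gamma(a+\eps)}\,\|\Phi\|^2_{\Col(k^a)} .
\]
\textup{(b)} For each $a>1$ there is $\delta>0$ with the following property. For every $n\ge1$ there are a complete Pick kernel $k$ and a non-zero row $\Phi$ such that
\[
\|\Phi\|^2_{\Mult(k^{a+\eps})}\ge\delta n\,\|\Phi\|^2_{\Col(k^a)}\qquad(0\le\eps\le1/n).
\]
\end{thm}

The constant in (a) has order $1/\eps$, and (b) shows that this order is sharp when $a>1$. If $a\le1$, then $k^a$ is again a complete Pick kernel, and Hartz's theorem allows $\eps=0$. Thus $a=1$ is the exact threshold for a column-row inequality valid for all complete Pick kernels.

The kernels in (b) are restrictions of the Szeg\H{o} kernel to finite subsets of the disc. So Theorem~\ref{thm:main} does not pass to subsets of the ball. In particular, it cannot be proved by reduction to finite sets, which is how the proof in \cite{Hartz} begins.

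Section~\ref{sec:app} gives two applications to interpolation. The counterexamples are in Section~\ref{sec:counter}.

\section{Preliminaries}

\subsection{Kernels and multipliers}
We use the following standard criterion; see \cite{AM,PR}. For kernels $K,L$ on a set $X$, a matrix function $\Phi$ multiplies $\cH(K)^N$ into $\cH(L)^M$ with norm at most $C$ if and only if
\begin{equation}\label{eq:crit}
C^2L(z,w)I-K(z,w)\Phi(z)\Phi(w)^*\ge0 .
\end{equation}
Here $\ge0$ means positive semidefiniteness as a kernel. Hence multiplier bounds pass to pointwise limits and to subsets of $X$. By the Schur product theorem, they persist when $K$ and $L$ are multiplied by a common kernel.

By a \emph{complete Pick kernel} we mean a kernel $k(z,w)=(1-\langle b(z),b(w)\rangle)^{-1}$ with $b:X\to\bB_\infty$. Up to a rescaling that does not affect multipliers, these are the kernels of the irreducible complete Pick spaces \cite{AM}. Powers of $k$ are taken with the principal branch.

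For an $M\times N$ matrix $\Phi$, let $\widetilde\Phi$ be the $MN^2\times N$ matrix defined by
\[
\widetilde\Phi h=(\varphi_{is}h_{s'})_{i,s,s'},\qquad h=(h_1,\dots,h_N).
\]
The map $\Phi\mapsto\widetilde\Phi$ is linear, and $\|\widetilde\Phi\|_{\Mult(\cH)}=\|\Phi\|_{\Col(\cH)}$.

\subsection{Unitarily invariant spaces}
Let $d<\infty$, let $E=\bC^d$, and let $\cF=\bigoplus_{n\ge0}E^{\otimes n}$. We identify the homogeneous polynomials of degree $n$ with the symmetric tensors in $E^{\otimes n}$. The product $fg$ is then the symmetrization of $f\otimes g$, and $\|\cdot\|_\cF$ is the Drury--Arveson norm. Write $f_{[n]}$ for the homogeneous part of $f$ of degree $n$. The space $\cH$ of Theorem~\ref{thm:main} has the norm
\begin{equation}\label{eq:norm}
\|f\|^2=\sum_{n\ge0}c_n^{-1}\|f_{[n]}\|_\cF^2 .
\end{equation}
Rotations $f\mapsto f(e^{i\theta}\cdot)$ are unitary on $\cH$, so they preserve multiplier norms. Polynomials are multipliers, since $c_{n+1}/c_n$ is bounded below. Iterating the doubling condition gives
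\begin{equation}\label{eq:doub}
A^{-t}\le c_m/c_n\le A^t\qquad\text{if } t\in\mathbb N\text{ and }1\le\tfrac{m+1}{n+1}\le2^t .
\end{equation}

\begin{lem}\label{lem:conv}
The sequence $c_n'=\sum_{i=0}^nc_ic_{n-i}$ is doubling with constant $4A^4$.
\end{lem}

\begin{proof}
Let $s_n=\sum_{i\le n/2}c_i$. Then $A^{-1}c_ns_n\le c_n'\le2Ac_ns_n$. Since $c_i\le Ac_{\lfloor i/2\rfloor}$, we have $s_n\le s_m\le\sum_{i\le n}c_i\le2As_n$ for $n\le m\le2n+1$. The claim follows.
\end{proof}

We write $\ff lj=l(l-1)\cdots(l-j+1)$. For integers $1\le j\le l$,
\begin{equation}\label{eq:ff}
\ff lj=j!\binom lj\ge(j/3)^j(l/j)^j=(l/3)^j .
\end{equation}

\section{Proof of main result}

\subsection{Brief outline}
For an $L^2$ norm, the theorem is the inequality $\|\Phi h\|\le\|\widetilde\Phi h\|$. The proofs in \cite{AHMRweak,AHMRrad} reach an $L^2$ norm by differentiating about $d/2$ times. We use two dimension-free substitutes instead. Both come from moving an adjoint from one tensor factor to another.

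We split $\Phi h$ according to the degrees of the factors, as in Bony's paraproduct decomposition \cite{Bony}. Where the degree of $\Phi$ is not much larger than that of $h$, the norms of $\cH(K)$ and $\cH(K^2)$ are comparable up to a common factor, and Theorem~\ref{thm:square} applies.

Where the degree of $\Phi$ is much larger, we prove $\|\Phi h\|\le C\|\widetilde\Phi h\|$ up to a remainder. The remainder is computed from representations of the symmetric group. It is bounded by a small multiple of the very multiplier norm that we are estimating, and so it can be absorbed. This step is in the spirit of finite de Finetti theorems \cite{DF}: a few factors of a long symmetric tensor behave almost classically.

\subsection{Squares of kernels}
Theorem~\ref{thm:square} is the case $L=K$ of the next result.

\begin{prop}\label{prop:square}
Let $K,L$ be kernels on $X$, and let $\Phi=[\varphi_{is}]$ be an $M\times N$ matrix function. Suppose that
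\[
\sum_{i,s}\|\varphi_{is}f\|^2_{\cH(L)}\le\|f\|^2_{\cH(K)}\qquad(f\in\cH(K)).
\]
Then $KL\,I-K^2\Phi(z)\Phi(w)^*\ge0$.
\end{prop}

\begin{proof}
Let $T_{is}:\cH(K)\to\cH(L)$ be multiplication by $\varphi_{is}$, so that $T_{is}^*L_x=\overline{\varphi_{is}(x)}K_x$. Take finitely many points $x$ and vectors $u_x\in\bC^M$, and put
\[
B_i=\sum_xu_{x,i}\,L_x\otimes K_x,\qquad B_i'=\sum_xu_{x,i}\,K_x\otimes L_x,\qquad
y_s=\sum_x(\Phi(x)^*u_x)_s\,K_x\otimes K_x .
\]
The assertion is that $\sum_s\|y_s\|^2\le\sum_i\|B_i\|^2$. The vector $y_s$ can be written in two ways:
\[
y_s=\sum_i(T_{is}^*\otimes I)B_i=\sum_{i'}(I\otimes T_{i's}^*)B_{i'}' .
\]
Operators acting on different factors commute. Therefore
\[
\sum_s\|y_s\|^2=\sum_{i,i',s}\big\langle(T_{is}^*\otimes I)B_i,(I\otimes T_{i's}^*)B'_{i'}\big\rangle
=\sum_{i,i',s}\big\langle(I\otimes T_{i's})B_i,(T_{is}\otimes I)B'_{i'}\big\rangle .
\]
By hypothesis,
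\[
\sum_{i',s}\|(I\otimes T_{i's})B_i\|^2\le\|B_i\|^2,\qquad
\sum_{i,s}\|(T_{is}\otimes I)B'_{i'}\|^2\le\|B'_{i'}\|^2 .
\]
Since $\|B_i'\|=\|B_i\|$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Partial symmetrization}
Let $G_l\subset S_n$ be the stabilizer of $\{1,\dots,l\}$, let $Q_l$ be the average over $G_l$, and let $J$ be the permutation $i\mapsto n+1-i$. We need two classical facts about the irreducible unitary representations $S^\pi$ of $S_n$; see \cite{Diaconis,Sagan}.
\begin{itemize}
\item (Young's rule.) $S^\pi$ has a non-zero $G_l$-fixed vector if and only if $\pi=(n-j,j)$ with $j\le\min(l,n-l)$. This vector is then unique up to a scalar.
\item The sum of all transpositions acts on $S^{(n-j,j)}$ as the scalar $\binom n2-j(n+1-j)$.
\end{itemize}
For $0\le j\le n/2$ and $0\le l\le n-j$, put
\[
\alpha_{j,n}(l)=\ff lj\big/\ff{(n-l)}j .
\]
This vanishes for $l<j$. The next lemma is a standard computation for the Johnson scheme. We include it to fix the normalization.

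\begin{lem}\label{lem:johnson}
Fix $0\le j\le n/2$ and write $\alpha=\alpha_{j,n}$. There are unit vectors $v_l=v_{j,n,l}\in S^{(n-j,j)}$ for $j\le l\le n-j$, with $v_l$ fixed by $G_l$, and a unimodular constant $\sigma_{j,n}$, such that
\begin{align}
\langle v_l,v_m\rangle&=\big(\alpha(l)/\alpha(m)\big)^{1/2}&&(l\le m),\label{eq:vv}\\
\langle v_l,Jv_m\rangle&=\sigma_{j,n}\big(\alpha(l)\alpha(m)\big)^{1/2}&&(l,m\le n/2).\label{eq:vJv}
\end{align}
Moreover, $\sigma_{0,n}=1$.
\end{lem}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. Let $v$ be a unit vector fixed by $G_l$, where $j\le l<n-j$. For $m\ge l$, the vector $Q_mv$ is the average of $v$ over the permutations of $\{1,\dots,m\}$. Hence
\[
Q_mv=Q_m\cdots Q_{l+1}v\quad(m>l),\qquad Q_{l+1}v=\frac1{l+1}\Big(v+\sum_{i\le l}(i,l+1)v\Big).
\]
The number $\tau=\langle(i,i')v,v\rangle$ is the same for all $i\le l<i'$, and all other transpositions fix $v$. Summing over all transpositions gives $l(n-l)\tau=l(n-l)-j(n+1-j)$. Thus
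\[
\|Q_{l+1}v\|^2=\frac{1+l\tau}{l+1}=\frac{(l+1-j)(n-l-j)}{(l+1)(n-l)}=\frac{\alpha(l)}{\alpha(l+1)}>0 .
\]
Choose any unit $G_j$-fixed vector $v_j$, and let $v_{l+1}$ be the normalization of $Q_{l+1}v_l$. Then $Q_mv_l=(\alpha(l)/\alpha(m))^{1/2}v_m$ for $l\le m$, which proves \eqref{eq:vv}.

The vector $Jv_m$ is fixed by $G_{n-m}$, so it is a unimodular multiple of $v_{n-m}$. The multiple does not depend on $m$, because $J$ is unitary and all inner products in \eqref{eq:vv} are positive. Now \eqref{eq:vJv} follows from \eqref{eq:vv} and $\alpha(n-m)=1/\alpha(m)$.
\end{proof}

\subsection{A Cauchy--Schwarz inequality with remainder}
Let $d<\infty$, and let $S_n$ act on $E^{\otimes n}$ by permuting the factors. Write the isotypic component of type $(n-j,j)$ as $S^{(n-j,j)}\otimes\mathcal W_{j,n}$. Permutations act on tuples of tensors entry by entry. On $\cF$, the operator $J$ acts separately in each degree.

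Let $\Psi=[\psi_{is}]$ be an $M\times N$ matrix of polynomials and let $h$ be an $N$-tuple of polynomials. We call $(\Psi,h)$ \emph{separated} if there is $\mu$ such that $\deg h\le\mu$ and $\Psi$ has no terms of degree less than $\mu$. Put
\[
h\otimes\Psi=\Big(\sum_sh_s\otimes\psi_{is}\Big)_{i}\in\cF^M .
\]
Its symmetrization is $\Psi h$. Its part of degree $n$ is $\sum_{l\le n/2}x_{n,l}$, where $x_{n,l}=h_{[l]}\otimes\Psi_{[n-l]}$ is fixed by $G_l$. By Young's rule,
\[
x_{n,l}=\sum_{j\le l}v_{j,n,l}\otimes\xi_{j,n,l}\qquad\text{with }\xi_{j,n,l}\in\mathcal W_{j,n}^M .
\]
We define
\[
Z_{j,n}=\sum_{j\le l\le n/2}\alpha_{j,n}(l)^{1/2}\,\xi_{j,n,l},\qquad
\cE(\Psi,h)=\Big(\sum_n\sum_{j\ge1}\|Z_{j,n}\|^2\Big)^{1/2}.
\]
Each $Z_{j,n}$ is linear in $h$, so $\cE$ is subadditive in $h$. It vanishes when $h$ is constant.

\begin{prop}\label{prop:CS}
If $(\Psi,h)$ is separated, then
\[
\|\Psi h\|_\cF^2\le\|\widetilde\Psi h\|_\cF^2+\cE(\Psi,h)^2+\cE(\widetilde\Psi,h)^2 .
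\]
\end{prop}

\begin{proof}
Let $x=h\otimes\Psi$ and $y=h\otimes\widetilde\Psi$. By \eqref{eq:vJv},
\[
\langle x,Jx\rangle=\sum_{n,j}\sigma_{j,n}\|Z_{j,n}\|^2 .
\]
The terms with $j=0$ add up to $\|\Psi h\|_\cF^2$. The same reasoning applies to $y$. Hence
\begin{equation}\label{eq:twoerr}
\big|\langle x,Jx\rangle-\|\Psi h\|_\cF^2\big|\le\cE(\Psi,h)^2,\qquad
\big|\langle y,Jy\rangle-\|\widetilde\Psi h\|_\cF^2\big|\le\cE(\widetilde\Psi,h)^2 .
\end{equation}
It remains to show that $|\langle x,Jx\rangle|\le\langle y,Jy\rangle$.

For a polynomial $g$, let $L_g$ and $R_g$ be the operators of tensoring by $g$ on the left and on the right. If $f$ is a polynomial, then $L_g^*f=R_g^*f$, because $f$ is symmetric. Also, $R_{g'}^*L_gf=L_gR_{g'}^*f$ if $f$ has no terms of degree less than $\deg g'$. For such $f$, and any polynomial $f'$,
\[
\langle g\otimes f,J(g'\otimes f')\rangle=\langle L_gf,R_{g'}f'\rangle=\langle R_{g'}^*f,R_g^*f'\rangle .
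\]
Since $(\Psi,h)$ is separated, this yields
\[
\langle x,Jx\rangle=\sum_{i,s,s'}\langle R_{h_{s'}}^*\psi_{is},R_{h_s}^*\psi_{is'}\rangle,\qquad
\langle y,Jy\rangle=\sum_{i,s,s'}\|R_{h_{s'}}^*\psi_{is}\|_\cF^2 .
\]
The Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Estimating the remainder}
In this subsection and the next two, $\cH$ is as in Theorem~\ref{thm:main}. The norms $\|\cdot\|$ and $\|\cdot\|_{\Mult}$ refer to $\cH$. Put $C_0=1080A^2$.

\begin{prop}\label{prop:rem}
Let $\lambda,\mu\ge1$ be powers of $2$ with $2C_0\lambda\le\mu$. Suppose that all terms of $\Psi$ have degree in $[\mu,4\mu]$, and that all terms of $h$ have degree in $[\lambda,2\lambda)$. Then
\[
\cE(\Psi,h)^2\le2A^3C_0\,c_\mu\,\frac\lambda\mu\,\|\Psi\|_{\Mult}^2\|h\|^2 .
\]
\end{prop}

\begin{proof}
Only indices with $j<2\lambda$ and $\mu\le n\le5\mu$ contribute. Fix $1\le j<2\lambda$, and let $r$ be the integer $\max(j,\lambda/2)$. We shall recover $Z_{j,n}$ from ordinary products of polynomials. Define
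\[
h'=\sum_l\ff lj\,h_{[l]},\qquad\Psi'=\sum_k\Psi_{[k]}\big/\ff kj .
\]
All terms of $h'$ have degree at least $\max(j,\lambda)\ge r$. The part of $h'\otimes\Psi'$ of degree $n$ is $\sum_l\alpha_{j,n}(l)x_{n,l}$. Apply $Q_r$ to it. By \eqref{eq:vv}, the component of type $(n-j,j)$ of the result is
\[
\sum_{l\ge r}\alpha_{j,n}(l)\Big(\frac{\alpha_{j,n}(r)}{\alpha_{j,n}(l)}\Big)^{1/2}v_{j,n,r}\otimes\xi_{j,n,l}
=\alpha_{j,n}(r)^{1/2}\,v_{j,n,r}\otimes Z_{j,n}.
\]

On the other hand, let $(e_u)$ be an orthonormal basis of $E^{\otimes r}$, and write $h'=\sum_ue_u\otimes g_u$. Each $g_u$ is an $N$-tuple of polynomials. The tensor $h'\otimes\Psi'$ is already symmetric in its first $r$ factors, so $Q_r$ only symmetrizes the others. Thus $Q_r(h'\otimes\Psi')=\sum_ue_u\otimes\Psi'g_u$. All terms of $\Psi'g_u$ have degree in $[\mu,5\mu]$. By \eqref{eq:norm} and \eqref{eq:doub}, we conclude that
\begin{equation}\label{eq:Zbound}
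\sum_n\alpha_{j,n}(r)\|Z_{j,n}\|^2\le\sum_u\|\Psi'g_u\|_\cF^2\le A^3c_\mu\|\Psi'\|_{\Mult}^2\sum_u\|g_u\|^2 .
\end{equation}
We now estimate the three quantities in \eqref{eq:Zbound}.

First, \eqref{eq:ff} gives $\alpha_{j,n}(r)\ge(r/3)^j(5\mu)^{-j}\ge(\lambda/30\mu)^j$.

Second, consider $\zeta\mapsto\Psi(\zeta\,\cdot)$ as a polynomial with values in the Banach space of multipliers. It has norm $\|\Psi\|_{\Mult}$ on the unit circle and vanishes to order $\mu$ at $0$. The Schwarz lemma gives $\|\Psi(t\,\cdot)\|_{\Mult}\le t^\mu\|\Psi\|_{\Mult}$ for $0\le t\le1$. Since
\[
\frac1{\ff kj}=\frac1{(j-1)!}\int_0^1t^{k-j}(1-t)^{j-1}\,dt,
\]
it follows that $\|\Psi'\|_{\Mult}\le\|\Psi\|_{\Mult}/\ff\mu j\le(3/\mu)^j\|\Psi\|_{\Mult}$.

Third,
\[
\sum_u\|g_u\|^2=\sum_{l\ge r}(\ff lj)^2\,\frac{c_l}{c_{l-r}}\,\|h_{[l]}\|^2 .
\]
If $j<\lambda/2$, then $l\le2(l-r)$, and so $c_l/c_{l-r}\le A$. If $j\ge\lambda/2$, then $l+1\le4j\le2^{2j}$, and \eqref{eq:doub} gives $c_l/c_{l-r}\le A^{2j}$. In both cases $\sum_u\|g_u\|^2\le(2A\lambda)^{2j}\|h\|^2$.

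Inserting these estimates in \eqref{eq:Zbound}, we obtain
\[
\sum_n\|Z_{j,n}\|^2\le A^3c_\mu(C_0\lambda/\mu)^j\|\Psi\|_{\Mult}^2\|h\|^2 .
\]
Summation over $j\ge1$ completes the proof.
\end{proof}

\subsection{Dyadic pieces}
For $p\ge0$, let $V_p$ be the de la Vall\'ee Poussin mean that multiplies the terms of degree $k$ by $\min(1,(2-2^{-p}k)_+)$. Put $W_p=V_p-V_{p-1}$ for $p\ge1$. Then $W_pF$ has only terms of degree in $(2^{p-1},2^{p+1})$. On $\cH$ we have $\sum_p\|W_pF\|^2\le\|F\|^2$.

The operator $V_p$ is an average of rotations against $2F_{2^{p+1}}-F_{2^p}$, where $F_n$ is the Fej\'er kernel. So $V_p$ and $W_p$ increase multiplier norms and column norms by factors of at most $3$ and $6$, respectively. Since $F_n(\theta)\le\min(n,\pi^2/(n\theta^2))$, the kernel $w_p$ of $W_p$ satisfies
\begin{equation}\label{eq:wp}
\int_{-\pi}^\pi|w_p(\theta)|\,|\theta|^{1/2}\,d\theta\le C2^{-p/2}
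\end{equation}
with an absolute constant $C$.

For $h$ we use sharp cutoffs. Let $h^{(0)}=h_{[0]}$, and for $q\ge1$ let $h^{(q)}$ be the sum of the terms of degree in $[2^{q-1},2^q)$. Given an integer $t\ge1$, put
\[
g^{(p)}=\sum_{q\le p-t-1}h^{(q)}\qquad(p>t).
\]

\begin{lem}\label{lem:LP}
There is an absolute constant $C$ such that, for all polynomial matrices $\Psi$ and polynomial tuples $h$,
\[
\sum_{p>t}\|(W_p\Psi)g^{(p)}\|^2\le Ct\,\|\Psi\|_{\Mult}^2\|h\|^2 .
\]
\end{lem}

\begin{proof}
Assume that $\|\Psi\|_{\Mult}=1$. Since $W_p(\Psi h^{(q)})=0$ for $q>p+1$,
\[
(W_p\Psi)g^{(p)}=W_p(\Psi h)-W_p\Big(\Psi\sum_{q=p-t}^{p+1}h^{(q)}\Big)-\Big[W_p(\Psi g^{(p)})-(W_p\Psi)g^{(p)}\Big].
\]
The squared norms of the first two terms have sums over $p$ at most $\|h\|^2$ and $(t+2)\|h\|^2$, respectively.

Let a subscript $\theta$ denote rotation. The bracket equals
\[
\frac1{2\pi}\int_{-\pi}^\pi w_p(\theta)\,\Psi_\theta\,(g^{(p)}_\theta-g^{(p)})\,d\theta .
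\]
As $|e^{il\theta}-1|^2\le2l|\theta|$, estimate \eqref{eq:wp} bounds its squared norm by a constant times $2^{-p}\sum_{l<2^p}l\|h_{[l]}\|^2$. The sum of these quantities over $p$ is at most $2\|h\|^2$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Criterion \eqref{eq:crit} involves finitely many points at a time, and these span a finite dimensional space. So it suffices to treat $d<\infty$, with a constant independent of $d$.

Let $\|\Phi\|_{\Col(\cH)}\le1$. The Fej\'er means of $\Phi$ satisfy the same bound and converge pointwise to $\Phi$. We may therefore assume that $\Phi$ is a polynomial matrix. Set $\rho=\|\Phi\|_{\Mult}$, which is finite.

Let $t$ be an integer with $2^t\ge C_0$, to be chosen below. We write $C$ for constants depending only on $A$, and $C_t$ for constants depending only on $A$ and $t$. For a polynomial tuple $h$, decompose
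\[
\Phi h=\sum_{q\ge0}(V_{q+t}\Phi)h^{(q)}+\sum_{p>t}(W_p\Phi)g^{(p)}=:\Sigma_1+\Sigma_2 .
\]

\emph{The first sum.} Let $K$ be the kernel of $\cH$. Then $K^2=\sum c_n'\langle z,w\rangle^n$, with $c_n'$ as in Lemma~\ref{lem:conv}. Theorem~\ref{thm:square} gives $\|V_{q+t}\Phi\|_{\Mult(K^2)}\le3$. Both $h^{(q)}$ and $(V_{q+t}\Phi)h^{(q)}$ involve only degrees $n$ with
\[
2^{q-1}\le n+1\le2^{q+t+2}.
\]
On this range, $c_n'/c_n$ varies by a factor of at most $C_t$, by Lemma~\ref{lem:conv} and \eqref{eq:doub}. Hence $\|(V_{q+t}\Phi)h^{(q)}\|\le C_t\|h^{(q)}\|$. Each $n$ belongs to at most $t+4$ of the ranges, so
\[
\|\Sigma_1\|^2\le C_t\|h\|^2 .
\]

\emph{The second sum.} Fix $p>t$ and let $\mu=2^{p-1}$. The pair $(W_p\Phi,g^{(p)})$ is separated. For $1\le q\le p-t-1$, Proposition~\ref{prop:rem} applies to $h^{(q)}$ with $\lambda=2^{q-1}$, since $\lambda/\mu=2^{q-p}\le1/(2C_0)$. We use it for $W_p\Phi$, which has multiplier norm at most $6\rho$, and for $W_p\widetilde\Phi$, which has multiplier norm at most $6$. By subadditivity,
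\[
\cE(W_p\Phi,g^{(p)})^2+\cE(W_p\widetilde\Phi,g^{(p)})^2\le Cc_\mu(1+\rho^2)\,\eta_p^2,
\]
where
\[
\eta_p=\sum_{q\le p-t-1}2^{(q-p)/2}\|h^{(q)}\| .
\]
The products $(W_p\Phi)g^{(p)}$ and $(W_p\widetilde\Phi)g^{(p)}$ involve only degrees in $[\mu,5\mu]$. There, $c_n$ is comparable to $c_\mu$. So Proposition~\ref{prop:CS} gives
\[
\|(W_p\Phi)g^{(p)}\|^2\le C\|(W_p\widetilde\Phi)g^{(p)}\|^2+C(1+\rho^2)\eta_p^2 .
\]
Young's inequality shows that $\sum_p\eta_p^2\le6\cdot2^{-t}\|h\|^2$. Each degree occurs for at most three values of $p$. Together with Lemma~\ref{lem:LP} for $\widetilde\Phi$, this yields
\[
\|\Sigma_2\|^2\le\big(C_t+C2^{-t}\rho^2\big)\|h\|^2 .
\]

Polynomials are dense in $\cH$, so the two estimates give $\rho^2\le C_t+C2^{-t}\rho^2$. Choose $t$, depending only on $A$, so that $C2^{-t}\le\frac12$. Then $\rho^2\le2C_t$.
\end{proof}

\subsection{Powers of complete Pick kernels}

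\begin{proof}[Proof of Theorem~\ref{thm:powers}(a)]
Write $k=1/(1-u)$, where $u=\langle b(z),b(w)\rangle$. For $\lambda>0$, define
\[
\kappa_\lambda=(\lambda+1-u)^{-a}=\sum_{n\ge0}\frac{\Gamma(a+n)}{\Gamma(a)\,n!}(1+\lambda)^{-a-n}u^n .
\]
Both $\kappa_\lambda$ and $k^a-\kappa_\lambda$ are kernels, so $\cH(\kappa_\lambda)$ is contractively contained in $\cH(k^a)$. If $\|\Phi\|_{\Col(k^a)}\le1$, then Proposition~\ref{prop:square} applies with $K=\kappa_\lambda$ and $L=k^a$. It gives
\[
\kappa_\lambda k^aI-\kappa_\lambda^2\,\Phi(z)\Phi(w)^*\ge0 .
\]
Integrate this against $\lambda^{a-\eps-1}\,d\lambda$ over $(0,\infty)$. For $\operatorname{Re}x>0$ and $0<s<c$,
\[
\int_0^\infty\lambda^{s-1}(\lambda+x)^{-c}\,d\lambda=B(s,c-s)\,x^{s-c},
\]
where $B$ is the Beta function. Taking $x=1-u$, we obtain
\[
B(a-\eps,\eps)\,k^{a+\eps}I-B(a-\eps,a+\eps)\,k^{a+\eps}\,\Phi(z)\Phi(w)^*\ge0 .
\]
By \eqref{eq:crit}, this is the assertion.
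\end{proof}

With one variable $\lambda$ for each factor, the same proof treats finite products $\prod k_i^{a_i}$ of powers of complete Pick kernels. The constants multiply.

\section{Further applications}\label{sec:app}

\subsection{Riesz sequences of kernels}
Write $\widehat K_y=K_y/\|K_y\|$. The following link between multipliers and Gram matrices is familiar from the theory of interpolating sequences \cite[Chapter 9]{AM}.

\begin{lem}\label{lem:gram}
Let $K$ be a strictly positive definite kernel on a finite set $Y$, and let $G$ be the Gram matrix of $(\widehat K_y)$. Let $\Delta=(1_y)_{y\in Y}$ be the row of indicator functions. Then
\[
\|\Delta\|_{\Mult(K)}^2=\|G^{-1}\|,\qquad\|\Delta\|_{\Col(K)}^2\le\|G\|\max_y\,(G^{-1})_{yy}.
\]
\end{lem}

\begin{proof}
The adjoint of the row operator sends $\sum\gamma_y\widehat K_y$ to $(\gamma_y\widehat K_y)_y$. This gives the first formula. Let $(u_y)$ be the basis dual to $(\widehat K_y)$. Then $1_yf=\langle f,\widehat K_y\rangle u_y$ and $\|u_y\|^2=(G^{-1})_{yy}$, which gives the second.
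\end{proof}

\begin{cor}
Let $k$ be a complete Pick kernel and let $a>0$. Suppose that the normalized kernel functions of $k^a$ at points $z_1,z_2,\dots$ form a uniformly minimal Bessel sequence. Then for every $\eps>0$, the normalized kernel functions of $k^{a+\eps}$ at these points form a Riesz sequence.
\end{cor}

\begin{proof}
Taking the Schur product with a normalized Gram matrix preserves upper and lower bounds. So the upper Riesz bound holds, and we may assume that $\eps<a$.

By hypothesis and Lemma~\ref{lem:gram}, $\|\Delta\|_{\Col(k^a)}$ is bounded uniformly over finite subsets of the sequence. By Theorem~\ref{thm:powers}(a), so is $\|\Delta\|_{\Mult(k^{a+\eps})}$. This is the lower Riesz bound.
\end{proof}

For the Bergman space of the disc, Schuster and Seip \cite{SS} showed that uniform minimality implies interpolation with no change of space. The corollary has a small loss, but it needs no geometry of the underlying set.

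\subsection{Interpolating sequences}
A sequence $(z_n)$ is \emph{interpolating} if $\varphi\mapsto(\varphi(z_n))$ maps the multiplier algebra onto $\ell^\infty$. Theorem~\ref{thm:main} makes the following argument from \cite{AHMRint,Hartz} available in all dimensions.

\begin{cor}
Let $\cH$ be as in Theorem~\ref{thm:main}. A sequence $(z_n)$ in $\bB_d$ is interpolating if and only if there is a bounded column of multipliers $(\varphi_n)$ with $\varphi_n(z_m)=\delta_{nm}$. If this column has norm $\gamma$, there is a linear interpolation operator of norm at most $C\gamma^2$, where $C$ depends only on $A$.
\end{cor}

\begin{proof}
Given the column, the corresponding row has norm at most $C\gamma$. Hence $\sum w_n\varphi_n^2$ is a multiplier of norm at most $C\gamma^2\|w\|_\infty$, and it takes the value $w_n$ at $z_n$.

Conversely, suppose that $(z_n)$ is interpolating, and fix $m$. For $\omega\in\{\pm1\}^m$, choose multipliers $\psi_\omega$ with $\psi_\omega(z_n)=\omega_n$ for $n\le m$. Their norms can be bounded independently of $\omega$ and $m$. Let $\varphi_n$ be the average of $\omega_n\psi_\omega$ over $\omega$. Then $\varphi_n(z_{n'})=\delta_{nn'}$ for $n,n'\le m$. By Bessel's inequality, the columns $(\varphi_n)_{n\le m}$ are uniformly bounded. A pointwise cluster point as $m\to\infty$ is the required column.
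\end{proof}

\section{Counterexamples and questions}\label{sec:counter}

\subsection{Failure of the constant one}

\begin{proof}[Proof of Theorem~\ref{thm:notone}]
Let $d<\infty$ with $d>a(a+1)/2$, and let $q=z_1^2+\dots+z_d^2$. On homogeneous polynomials of degree $n$, the squared norm of $\cH_a$ is $\Gamma(a)/\Gamma(a+n)$ times the squared Fischer norm. For the Fischer inner product, multiplication by $q$ is adjoint to $D=\sum\partial_i^2$.

The polynomials are the orthogonal sum of the spaces $q^m\mathcal Y_\ell$, where $\mathcal Y_\ell$ consists of the homogeneous solutions of $DY=0$ of degree $\ell$. For $Y\in\mathcal Y_\ell$,
\[
D(q^{m+1}Y)=2(m+1)(2m+2\ell+d)\,q^mY .
\]
So multiplication by $q$ on $\cH_a$ is a direct sum of weighted shifts, with squared weights
\[
\omega_{m,\ell}=\frac{2(m+1)(2m+2\ell+d)}{(2m+\ell+a)(2m+\ell+a+1)}\qquad(m\ge0).
\]
Since $a\le d$, we have $\omega_{m,\ell+1}\le\omega_{m,\ell}$. Write $\omega_m=\omega_{m,0}$. Then $\omega_m\to1<\omega_0$. For $m\ge1$, a direct calculation shows that $\omega_m-\omega_0$ has the sign of $m_0-m$, where
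\[
m_0=\frac{(a^2-3a-2)d+2a(a+1)}{4d-2a(a+1)} .
\]

Suppose that $m_0>1$ and that $m_0$ is not an integer. Let $n=\lceil m_0\rceil$. Then $\omega_1,\dots,\omega_{n-1}>\omega_0$, while $\sup_{m\ge n}\omega_m<\omega_0$. Put $P_m=\omega_m\cdots\omega_{m+n-1}$. It follows that $\sup_{m\ge1}P_m<P_0$.

Consider the row $\Phi=[\,q^n\ \ \sqrt\eta\,q\,]$. For small $\eta>0$,
\[
\|\Phi\|_{\Col(\cH_a)}^2=\sup_m\,(P_m+\eta\omega_m)=P_0+\eta\omega_0 .
\]
Applying the adjoint of the row to $q^n$ gives
\[
\|\Phi\|_{\Mult(\cH_a)}^2\ge P_0+\eta\omega_{n-1}>P_0+\eta\omega_0 .
\]
Thus the column-row property fails with constant $1$.

For $(a,d)=(3,7)$ we have $m_0=5/2$, and for $(a,d)=(4,11)$ we have $m_0=31/2$. If $a\ge5$, then $m_0$ decreases strictly to $(a^2-3a-2)/4\ge2$ as $d\to\infty$. So the assumption on $m_0$ holds for all large finite $d$.

Finally, the failure persists in all higher dimensions, including $d=\infty$. Regard $\Phi$ as a function of additional variables $y$. Expanding in monomials $y^\beta$ splits the larger space into a direct sum of scaled copies of the spaces $\cH_{a+|\beta|}$ on $\bB_d$. This splitting reduces $\Phi$. Multiplier norms on $\cH_{a+|\beta|}$ are at most those on $\cH_a$, so both norms of $\Phi$ are unchanged.
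\end{proof}

\subsection{Failure on subsets of the disc}
Our example is a finite section of a sequence at the critical density for interpolation in a weighted Bergman space \cite{Seip}. It is built from lacunary products in the manner of Horowitz \cite{Horowitz}.

\begin{proof}[Proof of Theorem~\ref{thm:powers}(b)]
Fix $a>1$. All implied constants depend only on $a$. On the disc,
\[
\|f\|_{\cH_a}^2=\frac{a-1}\pi\int|f(z)|^2(1-|z|^2)^{a-2}\,dA(z).
\]
Put $r=2^{-(a-1)/2}$ and
\[
b_j(z)=\frac{z^{2^j}-r}{1-rz^{2^j}},\qquad B=\prod_{j=1}^nb_j .
\]
The zero set $Z_j$ of $b_j$ consists of $2^j$ equally spaced points with $1-|y|\asymp2^{-j}$. Let $Y=\bigcup_{j\le n}Z_j$, and let $k$ be the restriction of the Szeg\H{o} kernel to $Y$. Let $G_a$ be the normalized Gram matrix of $k^a$. By Lemma~\ref{lem:gram}, it suffices to prove that
\begin{equation}\label{eq:three}
\|G_a\|\lesssim1,\qquad(G_a^{-1})_{yy}\lesssim n,\qquad\|G_{a+\eps}^{-1}\|\gtrsim n^2\quad(0\le\eps\le1/n).
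\end{equation}
The first estimate follows from the sub-mean value inequality, because $\bigcup_{j\ge1}Z_j$ is separated in the hyperbolic metric.

To estimate $B$, write $|z|=r^{2^{-x}}$ with $x\in\mathbb R$, and let $\bar x=\min(\max(x,0),n)$. Then
\[
\log|b_j(z)|=\begin{cases}\log r+O(r^{2^{j-x}})&\text{if }j\ge x+\frac12,\\[2pt] O(2^{j-x})&\text{if }j\le x-\frac12 .\end{cases}
\]
The error terms are summable in $j$, uniformly in $x$. At most one $j$ satisfies $|j-x|<\frac12$, and $|b_j|\le1$. We conclude:
\begin{itemize}
\item[(i)] $\prod_{i\ne j}|b_i(z)|\lesssim r^{n-\bar x}$ for all $z$ and $j$;
\item[(ii)] $|B|\asymp r^{n-j}$ on the circle $C_j$ given by $x=j+\frac12$, for $1\le j\le n$;
\item[(iii)] $|B'(y)|\asymp2^jr^{n-j}$ for $y\in Z_j$.
\end{itemize}

Let $y\in Z_j$, and let $B_y$ be $B$ with the Blaschke factor at $y$ removed. Define
\[
F_y(z)=\frac{B_y(z)}{B_y(y)}\cdot\frac{(1-|y|^2)^{a/2}}{(1-\bar yz)^a} .
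\]
These functions are biorthogonal to the normalized kernel functions of $\cH_a$ at the points of $Y$. Hence $(G_a^{-1})_{yy}\le\|F_y\|^2_{\cH_a}$. By (i) and (iii),
\[
\Big|\frac{B_y(z)}{B_y(y)}\Big|^2\lesssim r^{2(j-\bar x)}\asymp\Big(\frac{1-|y|}{\max(1-|z|,2^{-n})}\Big)^{a-1}.
\]
On every circle centered at $0$, the second factor of $F_y$ has mean square $\lesssim(1-|y|)^{1-a}$. Therefore
\[
\|F_y\|_{\cH_a}^2\lesssim\int_0^1\frac{s^{a-2}}{\max(s,2^{-n})^{a-1}}\,ds\lesssim n .
\]
This is the second estimate in \eqref{eq:three}.

For the third, consider the functional on $\cH_{a+\eps}$ given by
\[
\Lambda(f)=\sum_{j=1}^n\frac1{2\pi i}\int_{C_j}\frac{f(z)}{B(z)}\,dz=\sum_{j=1}^n(n-j+1)\sum_{y\in Z_j}\frac{f(y)}{B'(y)} .
\]
Let $M_j$ be the $L^2$ mean of $f$ on $C_j$. These means increase with the radius, and $2^{j\eps}\le2$ for $j\le n$. Hence $\sum_{j\le n}r^{2j}M_j^2\lesssim\|f\|^2_{\cH_{a+\eps}}$. By (ii) and the Cauchy--Schwarz inequality,
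\[
\|\Lambda\|^2\lesssim nr^{-2n}.
\]
On the other hand, $\Lambda$ is represented by a linear combination of the normalized kernel functions at the points of $Y$. By (iii), the coefficient $\gamma_y$ at $y\in Z_j$ satisfies
\[
|\gamma_y|^2=\frac{(n-j+1)^2}{(1-|y|^2)^{a+\eps}|B'(y)|^2}\gtrsim(n-j+1)^2\,2^{-j}r^{-2n}.
\]
So $\sum_y|\gamma_y|^2\gtrsim n^3r^{-2n}$, and $\|G_{a+\eps}^{-1}\|\ge\sum_y|\gamma_y|^2/\|\Lambda\|^2\gtrsim n^2$.
\end{proof}

\subsection{Questions}\label{ss:questions}
Theorem~\ref{thm:notone} says nothing about $a$ close to $1$ or close to $d$.

\begin{quest}
For which pairs $(a,d)$ does $\cH_a$ have the column-row property with constant $1$? Does it hold for $1<a\le2$ in every dimension?
\end{quest}

By Theorem~\ref{thm:powers}(b), a positive answer for any $a>1$ would have to use more than the restrictions of the space to finite sets, taken one at a time. Finally, our constant in Theorem~\ref{thm:main} grows with the doubling constant, and hence with $a$.

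\begin{quest}
Is there one constant that works for all the spaces $\cH_a$, in all dimensions?
\end{quest}

\end{document}
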